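\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Xx}{\mathcal X}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\Ai}{(\mathbf{A1})}
\newcommand{\Aii}{(\mathbf{A2})}
\newcommand{\Co}{(\mathbf C)}
\newcommand{\Ci}{(\mathbf C_1)}
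\newcommand{\Cii}{(\mathbf C_2)}

\title{Sharp rate of propagation of chaos for diffusive particle systems\\ under a local Novikov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} We study $N$ Brownian-driven particles with a path-dependent mean-field drift and a possibly degenerate diffusion. Under a sub-Gaussian condition on the fluctuations of the drift, Jabir obtained the total variation rate $\sqrt{k/N}$ for the paths of $k$ particles. Under a weaker condition, of Novikov type, we prove that these paths are independent up to an error $k/N$ in total variation and $(k/N)^2$ in relative entropy. The rate $(k/N)^2$ also holds in every R\'enyi divergence of finite order, for $k$ up to a constant fraction of $N$. The distance to the McKean--Vlasov limit is thereby reduced to the bias of a single particle, which we bound by a linearization error. This gives the sharp rate for drifts with one Lipschitz flat derivative and no regularity in space, and for singular kernels of Krylov--R\"ockner type, both first-order and kinetic. An example shows that the rates cannot be improved.

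\section{Introduction}

On a finite time interval $[0,T]$, consider $N$ particles in $\er^d$ which solve
\begin{equation}\label{eq:particles}
\left\{
\begin{aligned}
&dX^{i,N}_t=c(t,X^{i,N})\,dt+A(t,X^{i,N})\Big(B(t,X^{i,N};\overline\mu^{N})\,dt+dW^i_t\Big),\quad 1\le i\le N,\\
&\overline\mu^{N}=\frac1N\sum_{j=1}^N\delta_{X^{j,N}},\qquad X^{1,N}_0,\dots,X^{N,N}_0\ \text{i.i.d. with law }\mu_0.
\end{aligned}
\right.
\end{equation}
We ask how far the paths of $k$ of them are from being independent, and how far they are from independent copies of the McKean--Vlasov process
\begin{equation}\label{eq:McKean}
dX^{\infty}_t=c(t,X^\infty)\,dt+A(t,X^\infty)\Big(B(t,X^\infty;P^\infty)\,dt+dW_t\Big),\qquad P^\infty=\Ll(X^\infty),\quad X^\infty_0\sim\mu_0.
\end{equation}
Here $W,W^1,\dots,W^N$ are independent $m$-dimensional Brownian motions. The coefficients $c(t,x)\in\er^d$, $A(t,x)\in\er^{d\times m}$ and $B(t,x;\nu)\in\er^m$ are Borel functions of the time, of a path $x\in\Cc:=\Cc([0,T];\er^d)$ and of a probability measure $\nu$ on $\Cc$. They are non-anticipative: at time $t$ they depend only on the path $x$ stopped at $t$ and on the law under $\nu$ of the stopped path. The matrix $A$ may be degenerate. The two basic examples are the first-order dynamics
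\begin{equation}\label{eq:first}
dX_t=\big(F(t,\cdot)*\Ll(X_t)\big)(X_t)\,dt+dW_t
\end{equation}
and the Langevin dynamics $X=(Y,V)\in\er^m\times\er^m$,
\begin{equation}\label{eq:kinetic}
dY_t=V_t\,dt,\qquad dV_t=\big(F(t,\cdot)*\Ll(X_t)\big)(X_t)\,dt+dW_t.
\end{equation}

Write $P^{k,N}=\Ll(X^{1,N},\dots,X^{k,N})$ and $P^{k,\infty}=(P^\infty)^{\otimes k}$. Propagation of chaos (see Sznitman \cite{Sz}) is the convergence of $P^{k,N}$ to $P^{k,\infty}$. Following Jabin and Wang \cite{JW} and Lacker \cite{La18}, Jabir \cite[Theorem 2.1]{Ja} used the Girsanov transformation to obtain
\begin{equation}\label{eq:Jabir}
\Vert P^{k,N}-P^{k,\infty}\Vert_{TV}\le C\sqrt{k/N}
\end{equation}
under a moment condition $\Co$, recalled in Section \ref{sec:main}. Lacker \cite{La23} then showed, by means of the BBGKY hierarchy, that for pairwise interactions with, for instance, a bounded or Lipschitz kernel, the true rate is $(k/N)^2$ in relative entropy and hence $k/N$ in total variation. Three later developments concern us.

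\begin{itemize}
\item \emph{Nonlinear dependence on the measure.} Arnese and Lacker \cite[Theorem 2.3]{AL1} proved the rate $(k/N)^2$ for Markovian drifts with six bounded derivatives in the space and measure variables, a constant non-degenerate noise and a sub-Gaussian initial law. They note that two derivatives suffice when $d=1$. They also show that the rate can fail for Wasserstein-Lipschitz drifts.
\item \emph{Singular kernels.} Han \cite{Han} and Wang \cite{Wang} obtained sharp rates for time marginals, under structural conditions on the kernel. For general kernels of Kato or $L^\theta_tL^p_x$ type, Hao, Zhang and Zhao \cite{HZZ} proved the entropy bound $k/N$ on path space.
\item \emph{Stronger divergences.} Hess-Childs and Rowan \cite{HCR} proved the rate $(k/N)^2$ in $\chi^2$ for time marginals, bounded pairwise kernels and $k\lesssim N^{2/3}$. Zhang \cite{Zh} treated R\'enyi divergences at stationarity.
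\end{itemize}

Our first result, Theorem \ref{thm:main}, assumes no structure and no differentiability of $B$. Under a condition weaker than $\Co$, it gives
\[
H\big(P^{k,N}\,|\,(P^{1,N})^{\otimes k}\big)\le C\frac{k^2}{N^2},\qquad
H\big(P^{k,N}\,|\,P^{k,\infty}\big)=k\,H\big(P^{1,N}\,|\,P^\infty\big)+O\Big(\frac{k^2}{N^2}\Big),
\]
together with upper bounds of the same order in R\'enyi divergences for $k\lesssim N$. Theorem \ref{thm:bias} estimates the remaining one-particle term. Together they improve \eqref{eq:Jabir} and advance each of the three directions above. The six derivatives of \cite{AL1} are replaced by one Lipschitz flat derivative, in every dimension, with path dependence and degenerate noise allowed. For $L^\theta_tL^p_x$ kernels and i.i.d. initial data, the rate $k/N$ of \cite{HZZ} becomes $(k/N)^2$. The $\chi^2$ rate of \cite{HCR} is extended to path space, to all finite R\'enyi orders and to $k\lesssim N$. Moreover, for merely Lipschitz drifts, where convergence to $P^\infty$ may suffer from the curse of dimensionality, the particles still become independent at the rate $k/N$. We do not address estimates that are uniform in time, correlated initial data, or the $W^{-1,\infty}$ kernels of \cite{Wang}.

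The proof uses no hierarchy. We first show that the $N$-particle Girsanov density is bounded in $L^r$ for some $r>1$, uniformly in $N$, on the whole of $[0,T]$. In \cite{Ja} such a bound is singled out as the main difficulty, and is proved on short intervals. We then show that the marginal density of a small but fixed fraction of the particles has bounded moments of large positive and negative orders. This step uses a partial Girsanov transformation, a device we adapt from Jabir, Talay and Toma\v sevi\'c \cite{JTT}. Finally, Hoeffding's decomposition turns a $\chi^2$ bound of order one for $n$ particles into a bound $(k/n)^2$ for $k$ particles. This last mechanism is known: it underlies the de Finetti-type theorem of Han and Niles-Weed \cite{HNW}, and related orthogonal expansions are used for mean-field limits by Bresch, Duerinckx and Jabin \cite{BDJ}. The splitting of the error into a dependence term and a one-particle term is also discussed by Arnese and Lacker \cite{AL2}, in a study of approximate independence for general high-dimensional measures.

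The two theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:appl} contains the applications and the lower bounds. Three standard lemmas are collected in the Appendix.

\medskip
\noindent\textbf{Assumptions:}

\noindent$\Ai$ Equation \eqref{eq:McKean} has a weak solution $(X^\infty,W)$, which we fix.

\noindent$\Aii$ For every $N$, uniqueness in law holds for \eqref{eq:particles}.

\begin{remark}\label{rem:unique}
A solution of \eqref{eq:particles} is constructed in Section \ref{sec:prelim}, and $\Aii$ only serves to identify its law. Without $\Aii$, all the results hold for that solution. Also, $B(t,x;\cdot)$ need only be defined at the measures where it is evaluated, for instance at measures with a finite first moment.
\end{remark}

\noindent\textbf{Notation:} We write $\Vert P-Q\Vert_{TV}=\sup_\Gamma|P(\Gamma)-Q(\Gamma)|$. If $L=dP/dQ$ and $1<q<\infty$,
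\[
H(P|Q)=\int L\log L\,dQ,\qquad \chi^2(P|Q)=\int(L-1)^2\,dQ,\qquad D_q(P|Q)=\frac1{q-1}\log\int L^q\,dQ,
\]
and $\overline D_q(P,Q)=D_q(P|Q)+D_q(Q|P)$. These quantities do not increase when the same measurable map is applied to $P$ and $Q$. They satisfy $2\Vert P-Q\Vert^2_{TV}\le H\le\chi^2=e^{D_2}-1$ and $H\le D_q$. If $P$ has marginals $P_1,\dots,P_k$ and the $H(P_i|Q_i)$ are finite, then
\begin{equation}\label{eq:split}
H(P\,|\,Q_1\otimes\dots\otimes Q_k)=H(P\,|\,P_1\otimes\dots\otimes P_k)+\sum_{i=1}^kH(P_i|Q_i).
\end{equation}
Finally, $\Vert\cdot\Vert_p$ is the $L^p$ norm of a random variable.

\section{Main results}\label{sec:main}

Let $X^{1,\infty},\dots,X^{N,\infty}$ be independent copies of $X^\infty$ under a probability $\PP$, and set
\[
\triangle^{i,N}_t=B\Big(t,X^{i,\infty};\frac1N\sum_{j=1}^N\delta_{X^{j,\infty}}\Big)-B(t,X^{i,\infty};P^\infty).
\]
Condition $\Co$ of \cite{Ja} asks for a constant $\beta$ such that
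\[
\EE\Big[\Big(N\int_s^t|\triangle^{1,N}_u|^2\,du\Big)^l\Big]\le l!\,\beta^l(t-s)^l\qquad\text{for all $N$, all $s<t$ and all integers $l\ge1$.}
\]
We replace it with
\[
\Ci\ \left\|\
\begin{aligned}
&\text{There exist $\lambda>1/2$, $K\ge1$ and $0=t_0<\dots<t_J=T$ such that, for all $N$ and $1\le j\le J$,}\\
&\hspace{3cm}\EE\exp\Big\{\lambda N\int_{t_{j-1}}^{t_j}|\triangle^{1,N}_t|^2\,dt\Big\}\le K.
\end{aligned}
\right.
\]
Summing the exponential series shows that $\Co$ implies $\Ci$, with $\lambda=1$, $K=2$ and any partition of mesh at most $1/(2\beta)$.

\begin{theorem}\label{thm:main}
Assume $\Ai$, $\Aii$ and $\Ci$, and let $h_N=H(P^{1,N}|P^\infty)$.

\noindent(i) There is a constant $C$ such that $h_N\le C/N$ and, for all $1\le k\le N$,
\begin{gather}
H\big(P^{k,N}\,|\,(P^{1,N})^{\otimes k}\big)\le C\frac{k^2}{N^2},\qquad
\big\Vert P^{k,N}-(P^{1,N})^{\otimes k}\big\Vert_{TV}\le C\frac kN,\label{eq:indep}\\
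k\,h_N\le H\big(P^{k,N}\,|\,P^{k,\infty}\big)\le k\,h_N+C\frac{k^2}{N^2}.\label{eq:twosided}
\end{gather}
(ii) For every $q\in(1,\infty)$ there are constants $C_q$ and $\varepsilon_q>0$ such that, for $1\le k\le\varepsilon_qN$,
\begin{gather}
\overline D_q\big(P^{k,N},(P^{1,N})^{\otimes k}\big)\le C_q\frac{k^2}{N^2},\label{eq:indepRenyi}\\
\overline D_q\big(P^{k,N},P^{k,\infty}\big)\le C_q\Big(k\,h_N+\frac{k^2}{N^2}\Big).\label{eq:Renyi}
\end{gather}
The constants depend only on $\lambda,K,J$ and, where indicated, on $q$.
\end{theorem}

Since $h_N\le C/N$, the bound \eqref{eq:twosided} contains \eqref{eq:Jabir}. It also shows that the sharp entropy rate holds for all $k$ if and only if it holds for $k=1$. To estimate $h_N$ we compare $\triangle^{1,N}$ with a pairwise interaction, whose kernel may depend on $N$:
\[
\Cii\ \left\|\
\begin{aligned}
&\text{$g^N:[0,T]\times\Cc\times\Cc\to\er^m$ is Borel and non-anticipative and, for $P^\infty$-a.e. $x$,}\\
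&\max_{1\le j\le J}\int_{t_{j-1}}^{t_j}\!\int|g^N(t,x,y)|^2\,P^\infty(dy)\,dt\le\frac18,\qquad
\int g^N(t,x,y)\,P^\infty(dy)=0\ \text{ for a.e. $t$.}
\end{aligned}
\right.
\]
The partition is that of $\Ci$. It may always be refined, so the constant $1/8$ does not restrict the strength of the interaction. The linearization error is
\[
R^N_t=\triangle^{1,N}_t-\frac1N\sum_{j=2}^Ng^N(t,X^{1,\infty},X^{j,\infty}),\qquad
\rho_N(p)=\Big\Vert\Big(\int_0^T|R^N_t|^2\,dt\Big)^{1/2}\Big\Vert_p .
\]

\begin{theorem}\label{thm:bias}
Assume $\Ai$, $\Aii$, $\Ci$ and $\Cii$. There are $p_*=p_*(\lambda,J)<\infty$ and $C=C(\lambda,K,J)$ such that $h_N\le C\big(N^{-2}+\rho_N(p_*)^2\big)$. Consequently,
\begin{equation}\label{eq:TVbias}
\Vert P^{k,N}-P^{k,\infty}\Vert_{TV}\le C\Big(\frac kN+\sqrt k\,\rho_N(p_*)\Big),\qquad 1\le k\le N.
\end{equation}
In particular, if $\sup_NN\rho_N(p_*)<\infty$ then, with constants independent of $k$ and $N$,
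\begin{equation}\label{eq:sharp}
\begin{gathered}
H\big(P^{k,N}\,|\,P^{k,\infty}\big)\le C\frac{k^2}{N^2},\qquad
\Vert P^{k,N}-P^{k,\infty}\Vert_{TV}\le C\frac kN\qquad(k\le N),\\
\overline D_q\big(P^{k,N},P^{k,\infty}\big)\le C_q\frac{k^2}{N^2}\qquad(1<q<\infty,\ k\le\varepsilon_qN).
\end{gathered}
\end{equation}
\end{theorem}

Like $\Co$, the conditions $\Ci$ and $\Cii$ and the error $\rho_N$ involve only independent copies of the limit process. Nothing has to be checked on the interacting system.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bias}}\label{sec:proof}

\subsection{Preliminaries: control of the full and partial Girsanov transformations}\label{sec:prelim}

Throughout this section $N$ is fixed, and we drop it from $\triangle^{i,N}$, $g^N$ and $R^N$. Decreasing $\lambda$ if necessary, we assume $\lambda\le1$. Constants $C$ depend only on $\lambda,K,J$.

Because $A$ may be degenerate, we keep the noise as part of each particle. Let $\mu$ be the law of $(X^\infty,W)$ on $E=\Cc([0,T];\er^{d+m})$. We work on $E^N$ with $\PP=\mu^{\otimes N}$ and coordinates $\xi^i=(X^i,W^i)$. Let $(\Ff^k_t)$ be the filtration generated by $\xi^1,\dots,\xi^k$ and the null sets, and let $\Ff_t=\Ff^N_t$. The $W^i$ are independent $(\Ff_t)$-Brownian motions. For $I\subset\{1,\dots,N\}$ set
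\[
M^I_t=\sum_{i\in I}\int_0^t\triangle^i_s\cdot dW^i_s,\qquad Z^I_t=\exp\Big\{M^I_t-\frac12\langle M^I\rangle_t\Big\},\qquad Z=Z^{\{1,\dots,N\}}.
\]

\begin{proposition}\label{prop:Lr}
There is $r=r(\lambda,J)>1$ such that, for every $I$, $Z^I$ is a martingale and $\EE[(Z^I_T)^r]\le K$.
\end{proposition}

\begin{proof}
We let the exponent decrease from one interval of the partition to the next. Put
\[
p_0=\lambda+\frac12,\qquad p_j=\frac{2\lambda p_{j-1}}{2\lambda+p_{j-1}(p_{j-1}-1)},\qquad r=p_J.
\]
We have $1<p_0<2\lambda$, and $1<p_{j-1}<2\lambda$ implies $1<p_j<p_{j-1}$. Hence $r>1$.

Let $M$ be $M^I$ stopped when $|M^I|+\langle M^I\rangle$ reaches a given level, and let $\zeta=e^{M-\langle M\rangle/2}$. Fix $j$. Write $p=p_{j-1}$ and $p'=p_j$, and let $U$ and $V$ be the increments of $M$ and $\langle M\rangle$ on $[t_{j-1},t_j]$. H\"older's inequality with $N$ factors, exchangeability and $\Ci$ give $\EE e^{\lambda V}\le K$. The definition of $p_j$ means that $\lambda(1-p'/p)=p'(p-1)/2$, so
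\[
\zeta_{t_j}^{p'}=\Big(\zeta_{t_{j-1}}^p\,e^{pU-p^2V/2}\Big)^{p'/p}\big(e^{\lambda V}\big)^{1-p'/p}.
\]
Since $\EE[e^{pU-p^2V/2}|\Ff_{t_{j-1}}]=1$, H\"older's inequality yields
\[
\EE\big[\zeta_{t_j}^{p'}\big]\le\Big(\EE\big[\zeta_{t_{j-1}}^p\big]\Big)^{p'/p}K^{1-p'/p}.
\]
By induction $\EE[\zeta_T^r]\le K$, whatever the stopping level. The stopped martingales are therefore uniformly integrable, so $Z^I$ is a martingale. Fatou's lemma gives the bound.
\end{proof}

Define $\tP=Z_T\PP$. By Girsanov's theorem, the processes $\widetilde W^i=W^i-\int_0^\cdot\triangle^i_s\,ds$ are independent Brownian motions under $\tP$, and $(X^1,\dots,X^N)$ solves \eqref{eq:particles} driven by them. By $\Aii$ its law is $P^{N,N}$. The measure $\tP$ is exchangeable and equivalent to $\PP$. With $r'=r/(r-1)$,
\begin{equation}\label{eq:transfer}
\tE[\Phi]\le K^{1/r}\big(\EE[\Phi^{r'}]\big)^{1/r'}\qquad\text{for every random variable }\Phi\ge0.
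\end{equation}
Set
\[
a=\frac{\lambda}{Jr'}\in(0,1),\qquad S_k=\sum_{i=1}^k\int_0^T|\triangle^i_t|^2\,dt.
\]
H\"older's inequality with $J$ factors and $\Ci$ give $\EE e^{r'aNS_1}\le K$. By \eqref{eq:transfer}, $\tE e^{aNS_1}\le K$. Exchangeability and the inequalities of H\"older and Jensen then give
\begin{equation}\label{eq:Sk}
\tE\,e^{\theta S_k}\le\tE\,e^{\theta kS_1}\le K^{\theta k/(aN)},\qquad 0\le\theta\le aN/k.
\end{equation}

Let $\tm^k$ be the law of $(\xi^1,\dots,\xi^k)$ under $\tP$, and let $\tm=\tm^1$. The density of $\tm^k$ with respect to $\mu^{\otimes k}$ is $f_k=\EE[Z_T|\Ff^k_T]>0$. Although $r$ may be very close to $1$, this density has high moments as soon as $k/N$ is small.

\begin{proposition}\label{prop:marginal}
If $s\in\er$ and $4(1+s^2)k\le aN$, then $\EE[f_k^s]\le K^{2(1+s^2)k/(aN)}$.
\end{proposition}

\begin{proof}
For $s\in[0,1]$, Jensen's inequality gives $\EE[f_k^s]\le1$. Let $s\notin[0,1]$, so that $x\mapsto x^s$ is convex. Factor $Z_T=YZ'$, where $Y=Z_T^{\{1,\dots,k\}}$ and $Z'=Z_T^{\{k+1,\dots,N\}}$.

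The variable $Z'-1$ is a stochastic integral with respect to $W^{k+1},\dots,W^N$. By Proposition \ref{prop:Lr} and the inequalities of Doob and Burkholder--Davis--Gundy, $\EE[\langle Z^I\rangle_T^{1/2}]<\infty$ for every $I$. Lemma \ref{lem:proj} therefore gives $\EE[Z'|\Ff^k_T]=1$. By the conditional Jensen inequality with weight $Z'$,
\[
f_k^s=\big(\EE[YZ'|\Ff_T^k]\big)^s\le\EE[Y^sZ'|\Ff^k_T],\qquad\text{hence}\qquad\EE[f_k^s]\le\tE[Y^{s-1}].
\]
Now $\log Y=\widetilde M_T+S_k/2$, where $\widetilde M=\sum_{i\le k}\int_0^\cdot\triangle^i\cdot d\widetilde W^i$ is a $\tP$-local martingale with $\langle\widetilde M\rangle_T=S_k$. With $u=s-1$, the Cauchy--Schwarz inequality gives
\[
\tE[Y^u]\le\Big(\tE\,e^{2u\widetilde M_T-2u^2S_k}\Big)^{1/2}\Big(\tE\,e^{(2u^2+u)S_k}\Big)^{1/2}.
\]
The first factor is at most $1$. Since $2u^2+u=2s^2-3s+1\le4(1+s^2)$, the claim follows from \eqref{eq:Sk}.
\end{proof}

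\begin{corollary}\label{cor:ratio}
Let $\sigma_k=\sqrt{aN/(128k)}$ and assume $\sigma_k\ge1$. Let $\pi=\pi_1\otimes\dots\otimes\pi_k$ with each $\pi_i\in\{\mu,\tm\}$, and let $L=d\tm^k/d\pi$. Then
\begin{equation}\label{eq:ratio}
\int L^{\sigma_k}\,d\pi\le K,\qquad\int L^{-\sigma_k}\,d\pi\le K.
\end{equation}
The same bounds hold when $\tm^k$ and $\pi$ are both restricted to a sub-$\sigma$-field.
\end{corollary}

\begin{proof}
Let $s=4\sigma_k$. For $|u|\le s$ we have $4(1+u^2)k\le8s^2k=aN$. The density $\Pi=d\pi/d\mu^{\otimes k}$ is a product of at most $k$ independent copies of $f_1$. Proposition \ref{prop:marginal}, applied to $f_k$ and to $f_1$, thus gives $\EE[f_k^u]\le K$ and $\EE[\Pi^u]\le K$ for $|u|\le s$. By H\"older's inequality,
\[
\int L^{\pm\sigma_k}\,d\pi=\EE\big[f_k^{\pm\sigma_k}\,\Pi^{\mp\sigma_k}\,\Pi\big]\le\big(\EE f_k^{\pm s}\big)^{1/4}\big(\EE\,\Pi^{\mp s}\big)^{1/4}\big(\EE\,\Pi^2\big)^{1/2}\le K.
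\]
Restriction replaces $L$ by a conditional expectation under $\pi$, and the functions $x^{\pm\sigma_k}$ are convex.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We need two lemmas which do not involve the dynamics. The first is the orthogonality argument mentioned in the introduction (compare \cite{HNW}).

\begin{lemma}\label{lem:Hoeffding}
Let $\eta^n$ be an exchangeable probability measure on $E^n$, with marginals $\eta^k$ and $\eta=\eta^1$. If $\chi^2(\eta^n|\eta^{\otimes n})<\infty$, then
\[
\chi^2(\eta^k\,|\,\eta^{\otimes k})\le\frac{k^2}{n^2}\,\chi^2(\eta^n\,|\,\eta^{\otimes n}),\qquad1\le k\le n.
\]
\end{lemma}

\begin{proof}
Let $L=d\eta^n/d\eta^{\otimes n}$. Its Hoeffding decomposition (see \cite{ES}) is an orthogonal sum $L=\sum_{I\subset\{1,\dots,n\}}L_I$ in $L^2(\eta^{\otimes n})$, such that the conditional expectation of $L$ given the coordinates in $I'$ is $\sum_{I\subset I'}L_I$. That conditional expectation is the density of the corresponding marginal. Hence $L_\emptyset=1$ and, because every one-dimensional marginal is $\eta$, $L_{\{i\}}=0$. By exchangeability, $e_j=\int L_I^2\,d\eta^{\otimes n}$ depends only on $j=|I|$. Therefore
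\[
\chi^2(\eta^k\,|\,\eta^{\otimes k})=\sum_{j=2}^k\binom kje_j,\qquad1\le k\le n.
\]
It remains to use $\binom kj\le(k/n)^j\binom nj$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $L>0$ be a probability density with respect to a probability measure $\pi$, with $\int L^{\pm\sigma}d\pi\le K$ for some $\sigma\ge2$. Put $H=\int L\log L\,d\pi$. Then
\begin{equation}\label{eq:chiH}
\int(L-1)^2\,d\pi\le4H+4K2^{-\sigma}.
\end{equation}
Moreover, if $u\in\er$ and $|u|+1\le\sigma$, then $\int L^u\,d\pi-1\le C_u(H+K2^{-\sigma})$, where $C_u$ depends only on $u$.
\end{lemma}

\begin{proof}
We have $H=\int\phi(L)\,d\pi$, where $\phi(x)=x\log x-x+1\ge0$ satisfies $\phi(1)=\phi'(1)=0$ and $\phi''(x)=1/x$. Thus $(x-1)^2\le4\phi(x)$ on $(0,2]$. For $x>2$ we have $(x-1)^2\le2^{2-\sigma}x^\sigma$. This proves \eqref{eq:chiH}.

Likewise $\int L^ud\pi-1=\int\phi_u(L)\,d\pi$, where $\phi_u(x)=x^u-1-u(x-1)$. Comparing second derivatives gives $\phi_u\le C_u\phi$ on $[1/2,2]$. Elsewhere $y=\max(x,1/x)>2$, and
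\[
\phi_u(x)\le(1+|u|)\,y^{|u|+1}\le(1+|u|)\,2^{|u|+1-\sigma}(x^\sigma+x^{-\sigma}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Proposition \ref{prop:Lr}, $H(\tP|\PP)\le D_r(\tP|\PP)\le H_0:=\log K/(r-1)$. By \eqref{eq:split},
\begin{equation}\label{eq:crude}
H(\tm^k\,|\,\tm^{\otimes k})+kH(\tm|\mu)=H(\tm^k\,|\,\mu^{\otimes k})\le H_0,\qquad1\le k\le N.
\end{equation}
Taking $k=N$ gives $h_N\le H(\tm|\mu)\le H_0/N$.

Let $n=\lfloor aN/512\rfloor$, and suppose first that $1\le k\le n$. Then $n\ge aN/1024$ and $\sigma_n\ge2$. Corollary \ref{cor:ratio} gives $\chi^2(\tm^n|\tm^{\otimes n})\le K$, and Lemma \ref{lem:Hoeffding} gives
\[
H(\tm^k\,|\,\tm^{\otimes k})\le\chi^2(\tm^k\,|\,\tm^{\otimes k})\le K\Big(\frac{1024\,k}{aN}\Big)^2.
\]
If $k>n$, then $512k/(aN)>1$ and we use \eqref{eq:crude}. In both cases,
\begin{equation}\label{eq:enriched}
H(\tm^k\,|\,\tm^{\otimes k})\le Ck^2/N^2.
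\end{equation}
Projecting each $\xi^i$ onto $X^i$ and applying Pinsker's inequality gives \eqref{eq:indep}. Then \eqref{eq:split} gives \eqref{eq:twosided}.

(ii) Let $\varepsilon_q=a/(128(q+1)^2)$, so that $\sigma_k\ge q+1$ for $k\le\varepsilon_qN$. Let $\pi$ be either $(P^{1,N})^{\otimes k}$ or $P^{k,\infty}$. By Corollary \ref{cor:ratio}, applied on the $\sigma$-field of $(X^1,\dots,X^k)$, the density $L=dP^{k,N}/d\pi$ satisfies \eqref{eq:ratio}. Since
\[
(q-1)\overline D_q(P^{k,N},\pi)=\log\int L^q\,d\pi+\log\int L^{1-q}\,d\pi,
\]
Lemma \ref{lem:compare} yields $\overline D_q(P^{k,N},\pi)\le C_q\big(H(P^{k,N}|\pi)+K2^{-\sigma_k}\big)$. We conclude with (i) and the bound $2^{-\sigma_k}\le C\sigma_k^{-4}\le Ck^2/N^2$.
\end{proof}

\begin{remark}\label{rem:reference}
The proof works at fixed $N$. It never uses that the measure in the drift of $X^\infty$ is the law of $X^\infty$. Thus $B(t,x;P^\infty)$ may be replaced, both in \eqref{eq:McKean} and in $\triangle^{i,N}$, by any non-anticipative functional $\overline B^N(t,x)$ for which the resulting equation has a weak solution. If $\Ci$ then holds, so do \eqref{eq:indep} and \eqref{eq:indepRenyi}, which do not mention the reference process.
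\end{remark}

\subsection{Proof of Theorem \ref{thm:bias}}

The evolution of one particle involves the law of two particles. Estimate \eqref{eq:enriched} with $k=2$ allows us to close this relation. Since $h_N\le H_0/N$, we may assume $N\ge1024/a$, that is, $\sigma_2\ge2$. A subscript $t$ on $\mu$, $\tm$ or $\tm^2$ denotes the restriction to paths up to time $t$. Let $h(t)=H(\tm_t|\mu_t)$. Then $h(0)=0$, $h$ is finite, and $h_N\le h(T)$.

\medskip
\noindent\emph{Step 1: a formula for $h$.} The density of $\tm_t$ with respect to $\mu_t$ is $z_t=\EE[Z_t|\Ff^1_t]=\EE[Z_t|\Ff^1_T]$. By Lemma \ref{lem:proj} and Bayes' formula,
\[
z_t=1+\int_0^tz_su_s\cdot dW^1_s,\qquad u_s=\tE[\triangle^1_s\,|\,\Ff^1_s].
\]
By \eqref{eq:Sk}, $\tE\int_0^T|u_s|^2ds\le\tE S_1<\infty$. By Girsanov's theorem, $\widehat W=W^1-\int_0^\cdot u_s\,ds$ is an $(\Ff^1_t)$-Brownian motion under $\tP$. Since $\log z_t=\int_0^tu_s\cdot d\widehat W_s+\frac12\int_0^t|u_s|^2ds$, we obtain
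\begin{equation}\label{eq:entropy}
h(t)=\frac12\,\tE\int_0^t|u_s|^2\,ds.
\end{equation}

\noindent\emph{Step 2: the law of two particles.} Let $\pi=\tm\otimes\mu$ and $G_t=d\tm^2_t/d(\tm_t\otimes\mu_t)$. The process $G$ is a $\pi$-martingale. By \eqref{eq:split} and \eqref{eq:enriched},
\[
H(\tm^2_t\,|\,\tm_t\otimes\mu_t)=H(\tm^2_t\,|\,\tm_t\otimes\tm_t)+h(t)\le CN^{-2}+h(t).
\]
Corollary \ref{cor:ratio} and \eqref{eq:chiH} therefore give
\begin{equation}\label{eq:G}
\int(G_t-1)^2\,d\pi\le4h(t)+CN^{-2}.
\end{equation}

\noindent\emph{Step 3: closing the estimate.} Regard $g(s,\cdot,\cdot)$ as a function on $E^2$, and put $\gamma_s(x)=\int|g(s,x,y)|^2\mu(dy)$. Since $\tm$ and $\mu$ are equivalent, the properties in $\Cii$ hold for $\tm$-a.e. $x$. For a.e. $s$, both $g(s,\cdot,\cdot)$ and $G_s$ belong to $L^2(\pi)$, so $g(s,\xi^1,\xi^2)$ is $\tP$-integrable.

Under $\tP$, for $j\ge2$, the conditional law of $\xi^j|_{[0,s]}$ given $\Ff^1_s$ is $G_s(\xi^1,\cdot)\mu_s$. Since $g$ is centered,
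\[
u_s=\frac{N-1}N\,v_s+\tE[R_s|\Ff^1_s],\qquad v_s=\int g(s,\xi^1,y)\big(G_s(\xi^1,y)-1\big)\,\mu(dy).
\]
For $s\le t_j$ we have
\[
\tE|v_s|^2\le\int\gamma_s(x)\big(G_s(x,y)-1\big)^2\,\pi(dx,dy)\le\int\gamma_s(x)\big(G_{t_j}(x,y)-1\big)^2\,\pi(dx,dy).
\]
The first inequality is Cauchy--Schwarz. The second holds because $\gamma$ is adapted and $(G-1)^2$ is a $\pi$-submartingale. Integrating in $s$ and using $\Cii$ and \eqref{eq:G},
\[
\tE\int_{t_{j-1}}^{t_j}|v_s|^2\,ds\le\frac18\int(G_{t_j}-1)^2\,d\pi\le\frac12h(t_j)+CN^{-2}.
\]
Let $p_*=2r'$. By \eqref{eq:transfer}, $\tE\int_0^T|R_s|^2ds\le K^{1/r}\rho_N(p_*)^2$. Since $\frac12\tE|u_s|^2\le\tE|v_s|^2+\tE|R_s|^2$, formula \eqref{eq:entropy} gives
\[
h(t_j)-h(t_{j-1})\le\frac12h(t_j)+C\big(N^{-2}+\rho_N(p_*)^2\big).
\]
Hence $h(t_j)\le2h(t_{j-1})+C(N^{-2}+\rho_N(p_*)^2)$, and $J$ iterations prove the bound on $h_N$. Estimates \eqref{eq:TVbias} and \eqref{eq:sharp} follow from \eqref{eq:twosided}, \eqref{eq:Renyi} and Pinsker's inequality.\qed

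\section{Applications, sufficient conditions and optimality}\label{sec:appl}

In this section constants may depend on the data, but not on $k$ or $N$. We check $\Ci$ through the bound
\begin{equation}\label{eq:criterion}
\Big\Vert\Big(\int_s^t|\triangle^{1,N}_u|^2\,du\Big)^{1/2}\Big\Vert_p\le\sqrt{\frac{p\,\omega(t-s)}N}\qquad(p\ge2,\ s<t),\qquad\text{where }\lim_{\delta\downarrow0}\omega(\delta)=0.
\end{equation}
Indeed, \eqref{eq:criterion} gives $\EE[(N\int_s^t|\triangle^{1,N}_u|^2du)^l]\le l!\,(2e\,\omega(t-s))^l$, so $\Ci$ holds with $\lambda=1$ and $K=2$ on every fine enough partition. By Minkowski's inequality, \eqref{eq:criterion} holds in particular if
\begin{equation}\label{eq:pointwise}
\sup_{t\le T}\Vert\triangle^{1,N}_t\Vert_p\le C\sqrt{p/N},\qquad p\ge2.
\end{equation}

\subsection{Applications to dynamics with bounded or singular interaction kernel}

\begin{proposition}\label{prop:pair}
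Assume $\Ai$ and $\Aii$. Let $B(t,x;\nu)=\int b(t,x,y)\,\nu(dy)$, where $b$ is Borel and non-anticipative and $b(t,x,x)$ is bounded. Suppose that there is a bounded function $\omega_1$, with $\omega_1(\delta)\to0$ as $\delta\downarrow0$, such that
\begin{equation}\label{eq:Kato}
\sup_{x\in\Cc}\EE\Big[\Big(\int_s^t|b(u,x,X^\infty)|^2\,du\Big)^l\Big]\le l!\,\omega_1(t-s)^l,\qquad s<t,\quad l=1,2,\dots
\end{equation}
Then \eqref{eq:sharp} holds.
\end{proposition}

\begin{proof}
Take $g(t,x,y)=b(t,x,y)-B(t,x;P^\infty)$. By \eqref{eq:Kato} with $l=1$, $\Cii$ holds on every fine enough partition. Moreover $R^N_t=N^{-1}g(t,X^{1,\infty},X^{1,\infty})$, so that
\begin{equation}\label{eq:diag}
\int_s^t|R^N_u|^2\,du\le CN^{-2}\big(t-s+\omega_1(t-s)\big).
\end{equation}
In particular $\rho_N(p)\le C/N$ for all $p$.

To check $\Ci$ we view the fluctuation as a sum of independent vectors in a Hilbert space, as is done in \cite{HZZ}. Fix $x$ and $s<t$, and write $\omega_1=\omega_1(t-s)$. The variables $\eta_j=g(\cdot,x,X^{j,\infty})$, $j\ge2$, are i.i.d. and centered in $\mathbb H=L^2([s,t];\er^m)$. By \eqref{eq:Kato}, $\Vert\,|\eta_j|_{\mathbb H}\Vert_p\le C\sqrt{p\,\omega_1}$. The norm $|\sum_j\eta_j|_{\mathbb H}$ has mean at most $\sqrt{N\omega_1}$. It changes by at most $|\eta_j|_{\mathbb H}+|\eta_j'|_{\mathbb H}$ when $\eta_j$ is replaced by $\eta'_j$. By Lemma \ref{lem:subG}(ii), its $L^p$ norm is at most $C\sqrt{pN\omega_1}$, uniformly in $x$. Conditioning on $X^{1,\infty}$ and using \eqref{eq:diag}, we obtain \eqref{eq:criterion}. Theorem \ref{thm:bias} applies.
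\end{proof}

Every bounded kernel satisfies \eqref{eq:Kato}, whatever $c$ and $A$ are. This covers the elliptic and Langevin models of \cite[Section 4.1]{Ja} and the setting of \cite{HCR}.

For singular kernels, solutions are understood to have a drift which is a.s. square integrable in time. We refer to \cite{HRZ,HZZ} for well-posedness.

\begin{corollary}\label{cor:singular}
Let $\mu_0$ be arbitrary and $F(t,0)=0$. Consider one of the following models, with all exponents in $[2,\infty]$:
\begin{itemize}
\item[(a)] equation \eqref{eq:first}, with $F\in L^\theta([0,T];L^p(\er^d))$ and $\frac2\theta+\frac dp<1$;
\item[(b)] equation \eqref{eq:kinetic}, with $F\in L^\theta([0,T];L^{p_2}_vL^{p_1}_y)$ and $\frac2\theta+\frac{3m}{p_1}+\frac m{p_2}<1$.
\end{itemize}
Finite sums of such kernels are also allowed. Under $\Ai$ and $\Aii$, the estimates \eqref{eq:sharp} hold.
\end{corollary}

\begin{proof}
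Let $\Xx$ solve the same equation with $F=0$. Its transition density over a time $\tau$ is a translate of $\tau^{-d/2}\varphi(\tau^{-1/2}x)$ in case (a), and of $\tau^{-2m}\varphi(\tau^{-3/2}y,\tau^{-1/2}v)$ in case (b), where $\varphi$ is a fixed Gaussian density. Its Lebesgue norm, with exponents conjugate to $p/2$ or to $(p_1/2,p_2/2)$, equals $C\tau^{-\alpha}$, where $\alpha=d/p$ or $\alpha=3m/p_1+m/p_2$. H\"older's inequality, in space and then in time, gives for every path $x$
\[
\EE\Big[\int_s^t\big|F\big(u,\pm(\Xx_u-x_u)\big)\big|^2\,du\,\Big|\,\Xx|_{[0,s]}\Big]\le\omega_0(t-s):=C(t-s)^{1-\alpha-2/\theta}.
\]
The exponent is positive, and a bound of this kind is preserved under finite sums of kernels.

By Jensen's inequality, the same bound holds for $\overline b_u=\int F(u,\Xx_u-x_u)P^\infty(dx)$. Applying Lemma \ref{lem:Khas} on short intervals, we see that $\int_0^T|\overline b_u|^2du$ has finite exponential moments of all orders. The drift is thus square integrable both along $\Xx$ and along $X^\infty$. In this situation (\cite[Theorem 7.7]{LS}, applied given the initial value, and to the velocity in case (b)) the density of $P^\infty$ with respect to $\Ll(\Xx)$ is
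\[
\exp\Big\{\int_0^T\overline b_u\cdot dW_u-\frac12\int_0^T|\overline b_u|^2\,du\Big\}.
\]
By the exponential moments just obtained, its $L^2$ norm $\Lambda\ge1$ is finite. The Cauchy--Schwarz inequality, Lemma \ref{lem:Khas} and the bound $(2l)!\le4^l(l!)^2$ now give \eqref{eq:Kato} for $b(t,x,y)=F(t,x_t-y_t)$, with $\omega_1=2\Lambda\omega_0$.
\end{proof}

\subsection{Sufficient conditions for a nonlinear dependence on the measure}

We begin with Lipschitz drifts, for which we impose no centering property. Below, $W_1$ is the Wasserstein distance and $\nu\circ x_t^{-1}$ is the marginal of $\nu$ at time $t$.

\begin{proposition}\label{prop:Lip}
Assume $\Aii$ and one of the following conditions.
\begin{itemize}
\item[(a)] The equation $d\Xx_t=c(t,\Xx)dt+A(t,\Xx)dW_t$, $\Xx_0\sim\mu_0$, has a weak solution, $B$ is bounded, and $|B(t,x;\nu)-B(t,x;\nu')|\le\Lambda\Vert\nu-\nu'\Vert_{TV}$.
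\item[(b)] $A$ is constant, $c(t,x)=c_0(x_t)$ with $c_0$ Lipschitz, and $B(t,x;\nu)=B_0(t,x_t,\nu\circ x_t^{-1})$. The function $B_0(t,\cdot,\cdot)$ is $\Lambda$-Lipschitz for $|\cdot|+W_1$, $B_0(t,0,\delta_0)$ is bounded, and $\int e^{\epsilon|x|^2}\mu_0(dx)<\infty$ for some $\epsilon>0$.
\end{itemize}
Then \eqref{eq:indep} and \eqref{eq:indepRenyi} hold.
\end{proposition}

\begin{proof}
We apply Remark \ref{rem:reference}. As reference we take the McKean--Vlasov equation with the averaged drift
\[
B_N(t,x;\nu)=\int B\Big(t,x;\frac1N\Big(\delta_x+\sum_{j=2}^N\delta_{y^j}\Big)\Big)\,\nu(dy^2)\cdots\nu(dy^N).
\]
(An averaged, $N$-dependent mean-field equation is also used for jump processes in \cite{LZ}.) If this equation has a solution, then $\triangle^{1,N}_t$, built on independent copies of it, is centered conditionally on the first copy.

In case (a), let $\mathrm d_t(\nu,\nu')$ be the total variation distance between the laws of the paths stopped at $t$. Coupling each stopped path $y^j$ optimally gives $|B_N(t,x;\nu)-B_N(t,x;\nu')|\le\Lambda\,\mathrm d_t(\nu,\nu')$. Let $\Gamma(\nu)$ be the law of $\Xx$ after the Girsanov transformation with drift $B_N(t,\Xx;\nu)$. As in \cite{La18}, Pinsker's inequality gives
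\[
\mathrm d_t\big(\Gamma(\nu),\Gamma(\nu')\big)^2\le\frac{\Lambda^2}4\int_0^t\mathrm d_s(\nu,\nu')^2\,ds.
\]
An iterate of $\Gamma$ is therefore a contraction, and the fixed point of $\Gamma$ provides a weak solution. Lemma \ref{lem:subG}(ii), applied given the first copy with $v=\Lambda/N$, yields \eqref{eq:pointwise}.

In case (b), $B_N$ has the same form as $B$, with Lipschitz constant $2\Lambda$ and the same value at $(0,\delta_0)$. The classical fixed point argument (see \cite{Sz}) gives a solution $X$. By Gronwall's lemma, $\sup_t|X_t|\le C(1+|X_0|+\sup_t|W_t|)$ with $C$ independent of $N$, so $\sup_t\Vert X_t\Vert_p\le C\sqrt p$. Lemma \ref{lem:subG}(ii) with $v(y)=\Lambda|y_t|/N$ yields \eqref{eq:pointwise}.
\end{proof}

Case (b) includes \cite[Example 2.10]{AL1}, in which $h_N$ is at least of order $N^{-2/d}$. The slow convergence in that example thus comes from the one-particle marginal alone. One derivative in the measure removes this bias.

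\begin{definition}\label{def:flat}
Let $w_t(y)\ge1$ be Borel and non-anticipative on $[0,T]\times\Cc$. We say that $B$ has a Lipschitz flat derivative with weight $w$ if there is a Borel non-anticipative map $DB$ with the following properties. For all $t,x,y$, and all $\nu,\nu'$ in the convex hull of $P^\infty$ and the Dirac masses,
\begin{gather*}
B(t,x;\nu')-B(t,x;\nu)=\int_0^1\!\!\int DB\big(t,x;\nu+\alpha(\nu'-\nu);y\big)\,(\nu'-\nu)(dy)\,d\alpha,\\
|DB(t,x;\nu;y)|\le w_t(y),\qquad|DB(t,x;\nu;y)-DB(t,x;\nu';y)|\le w_t(y)\int w_t\,d|\nu-\nu'|.
\end{gather*}
\end{definition}

\begin{proposition}\label{prop:flat}
Assume $\Ai$ and $\Aii$. Suppose that $B$ has a Lipschitz flat derivative with a weight $w$ such that $\sup_t\Vert w_t(X^\infty)\Vert_p\le\kappa\sqrt p$ for some $\kappa$ and all $p\ge1$. Then \eqref{eq:sharp} holds.
\end{proposition}

\begin{proof}
We prove \eqref{eq:pointwise}, and then construct $g^N$ with $\rho_N(p)\le C_p/N$ for all $p\ge2$. Fix $t$, and put $Y_j=X^{j,\infty}$ and $\overline w=w_t+\int w_t\,dP^\infty$. Condition on $Y_1=x$ and define
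\[
\Psi(\nu,y)=DB(t,x;\nu;y)-\int DB(t,x;\nu;y')\,P^\infty(dy').
\]
Then $\Psi(\nu,\cdot)$ is centered under $P^\infty$, and
\begin{equation}\label{eq:Psi}
|\Psi(\nu,y)|\le\overline w(y),\qquad|\Psi(\nu,y)-\Psi(\nu',y)|\le\overline w(y)\int w_t\,d|\nu-\nu'|.
\end{equation}

\noindent\emph{Step 1: a martingale decomposition.} Following Jourdain and Tse \cite{JT}, we insert the particles one at a time. Consider the probability measures
\[
\nu_j=P^\infty+\frac1N\sum_{i=2}^j(\delta_{Y_i}-P^\infty),\qquad1\le j\le N.
\]
For $j\ge2$, Definition \ref{def:flat} and \eqref{eq:Psi} give
\[
B(t,x;\nu_j)-B(t,x;\nu_{j-1})=\frac1N\Psi(\nu_{j-1},Y_j)+e_j,\qquad|e_j|\le\frac{\overline w(Y_j)^2}{N^2}.
\]
The empirical measure is $\nu_N+(\delta_x-P^\infty)/N$. Passing from $\nu_N$ to it changes $B$ by a quantity $e_1$ with $|e_1|\le\overline w(Y_1)/N$. Thus
\begin{equation}\label{eq:telescope}
\triangle^{1,N}_t=\frac1N\sum_{j=2}^N\Psi(\nu_{j-1},Y_j)+\sum_{j=1}^Ne_j,\qquad\Big\Vert\sum_{j=1}^Ne_j\Big\Vert_p\le\frac{Cp}N,
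\end{equation}
where the norm includes the integration over $Y_1$. The first sum is a martingale with increments bounded by $\overline w(Y_j)$. For $p\le N$, Lemma \ref{lem:subG}(i) and \eqref{eq:telescope} give \eqref{eq:pointwise}. For $p>N$, we use instead $|\triangle^{1,N}_t|\le N^{-1}\sum_{j=1}^N\overline w(Y_j)$. By Lemma \ref{lem:subG}(ii), the $L^p$ norm of this average is at most $C+C\sqrt{p/N}\le2C\sqrt{p/N}$. Hence $\Ci$ holds.

\smallskip
\noindent\emph{Step 2: the kernel.} For $N=1$ take $g^N=0$. For $2\le j\le N$, let $g_j(t,x,y)=\EE[\Psi(\nu_{j-1},y)]$, with $x$ and $y$ fixed. By \eqref{eq:Psi}, replacing one $Y_i$ by $Y_i'$ changes $\Psi(\nu_{j-1},y)$ by at most $\overline w(y)(w_t(Y_i)+w_t(Y'_i))/N$. Lemma \ref{lem:subG}(ii) gives
\[
\Vert\Psi(\nu_{j-1},y)-g_j(t,x,y)\Vert_p\le C_p\,\overline w(y)N^{-1/2}.
\]
Since $Y_j$ is independent of $\nu_{j-1}$, the variables $d_j=\Psi(\nu_{j-1},Y_j)-g_j(t,x,Y_j)$ are martingale differences with $\Vert d_j\Vert_p\le C_pN^{-1/2}$. By the inequalities of Burkholder and Minkowski,
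\[
\Big\Vert\sum_{j=2}^Nd_j\Big\Vert_p\le C_p\Big(\sum_{j=2}^N\Vert d_j\Vert_p^2\Big)^{1/2}\le C_p,
\]
uniformly in $x$. Together with \eqref{eq:telescope}, this gives
\[
\Big\Vert\triangle^{1,N}_t-\frac1N\sum_{j=2}^Ng_j(t,Y_1,Y_j)\Big\Vert_p\le\frac{C_p}N.
\]
Permuting $Y_2,\dots,Y_N$ changes neither their joint law nor $\triangle^{1,N}_t$. Averaging over these permutations, we may replace each $g_j$ by $g^N=(N-1)^{-1}\sum_{j=2}^Ng_j$. Thus $\sup_t\Vert R^N_t\Vert_p\le C_p/N$, and so $\rho_N(p)\le C_p/N$. The kernel $g^N$ is Borel, non-anticipative, centered and bounded by $\overline w(y)$. Hence $\Cii$ holds on a fine enough partition independent of $N$, and Theorem \ref{thm:bias} applies.
\end{proof}

\begin{remark}
(i) A bounded second-order flat derivative, which is the sufficient condition of \cite[Section 4.2]{Ja}, gives Definition \ref{def:flat} with a constant weight. (Compose the derivative with the stopping map to make it non-anticipative.) Under that condition the rate $\sqrt{k/N}$ therefore improves to $k/N$, for any $\mu_0$ and with no continuity in $x$ or $y$.

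(ii) In case (b) of Proposition \ref{prop:Lip}, suppose that the Wasserstein derivative $\nabla_y\frac{\delta B_0}{\delta\nu}$ exists, is bounded, and is uniformly $W_1$-Lipschitz in the measure. This holds when the first two Wasserstein derivatives of $B_0$ are bounded. Normalizing the flat derivative to vanish at $y=0$, we obtain Definition \ref{def:flat} with $w_t(y)=C(1+|y_t|)$. Thus Proposition \ref{prop:flat} contains \cite[Theorem 2.3]{AL1}.
\end{remark}

\subsection{Optimality}

\begin{proposition}\label{prop:optimal}
For every $\alpha\in[0,1]$ there is a model satisfying $\Ai$, $\Aii$, $\Co$ and $\Cii$, with $\rho_N(p)\le C_pN^{-(1+\alpha)/2}$ for all $p$, and a constant $\epsilon>0$ such that, for all $1\le k\le N$,
\[
\big\Vert P^{k,N}-(P^{1,N})^{\otimes k}\big\Vert_{TV}\ge\epsilon\,\frac{k-1}N,\qquad
\Vert P^{k,N}-P^{k,\infty}\Vert_{TV}\ge\epsilon\Big(\frac kN+\frac{\sqrt k}{N^{(1+\alpha)/2}}\Big).
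\]
Moreover, $D_q(P^{k,N}|P^{k,\infty})=\infty$ whenever $k\ge N/(q-1)$.
\end{proposition}

\begin{proof}
Let $T=1$, $d=3$, $m=2$ and $\psi(u)=\min(|u|,1)^{1+\alpha}$. The $i$-th particle is $(U^i,Y^i,\widehat Y^i)$, where the $U^i$ are independent standard Gaussian variables, constant in time. With $\overline U=N^{-1}\sum_jU^j$, set
\[
Y^i_t=t\,\overline U+W^{i,1}_t,\qquad\widehat Y^i_t=t\,\psi(\overline U)+W^{i,2}_t.
\]
The limit process has zero drift, and $\triangle^{1,N}_t=(\overline U,\psi(\overline U))$. Since $|\triangle^{1,N}_t|^2\le2\overline U^2$, condition $\Co$ holds with $\beta=4$. Take the kernel whose value at the pair of particles $(1,j)$ is $(U^j,0)$. It satisfies $\Cii$ on any partition of mesh at most $1/8$, and $R^N_t=(U^1/N,\psi(\overline U))$. This gives the bound on $\rho_N$.

The variable $k^{-1/2}\sum_{i\le k}Y^i_1$ is a centered Gaussian. Its variance is $1+k/N$ under $P^{k,N}$, $1+1/N$ under $(P^{1,N})^{\otimes k}$, and $1$ under $P^{k,\infty}$. The mass given to $[-1,1]$ by $\mathcal N(0,v)$ has a derivative in $v$ which is bounded away from zero on $[1,2]$. This gives the lower bounds of order $(k-1)/N$ and $k/N$. It also gives the last claim, because $D_q(\mathcal N(0,v)|\mathcal N(0,1))=\infty$ for $v\ge q/(q-1)$.

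Finally, let $\Phi$ be the standard Gaussian distribution function. The event $\{\sum_{i\le k}\widehat Y^i_1>0\}$ has probability $1/2$ under $P^{k,\infty}$ and $\EE[\Phi(\sqrt k\,\psi(\overline U))]$ under $P^{k,N}$. We always have $\psi\ge0$. On the event $\{1/2\le\sqrt N|\overline U|\le1\}$, whose probability is a positive constant,
\[
\tfrac14\sqrt k\,N^{-(1+\alpha)/2}\le\sqrt k\,\psi(\overline U)\le1.
\]
The two probabilities therefore differ by at least a constant times $\sqrt k\,N^{-(1+\alpha)/2}$.
\end{proof}

Thus the rate in \eqref{eq:indep} is optimal for $k\ge2$, both terms of \eqref{eq:TVbias} are needed, and the restriction $k\le\varepsilon_qN$ cannot be removed in general. The case $\alpha=0$ shows that under $\Co$ alone the distance to $P^{k,\infty}$ can be of order $\sqrt{k/N}$, even though the distance to $(P^{1,N})^{\otimes k}$ is always $O(k/N)$.

\section{Appendix}

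\textbf{Projection of stochastic integrals:} We use the setting of Section \ref{sec:prelim}.

\begin{lemma}\label{lem:proj}
Let $\phi^1,\dots,\phi^N$ be progressive processes with $\EE[(\sum_i\int_0^T|\phi^i_s|^2ds)^{1/2}]<\infty$. Then, for $t\le T$,
\[
\EE\Big[\sum_{i=1}^N\int_0^t\phi^i_s\cdot dW^i_s\,\Big|\,\Ff^k_T\Big]=\sum_{i=1}^k\int_0^t\EE[\phi^i_s\,|\,\Ff^k_s]\cdot dW^i_s.
\]
\end{lemma}

\begin{proof}
Conditioning on $\Ff^k_T$ amounts to integrating out $\xi^{k+1},\dots,\xi^N$. On $\Ff_s$-measurable variables it therefore coincides with conditioning on $\Ff^k_s$, and it provides progressive versions of the integrands on the right. The identity holds for bounded elementary integrands. Indeed, an increment of $W^i$ after time $s$ is $\Ff^k_T$-measurable if $i\le k$, and is centered and independent of $\Ff_s\vee\Ff^k_T$ if $i>k$. Such integrands are dense for the norm in the statement. By the Burkholder--Davis--Gundy inequality and Minkowski's integral inequality, both sides are continuous from that norm to $L^1(\PP)$.
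\end{proof}

\noindent\textbf{Sub-Gaussian martingales and unbounded differences} (compare Kontorovich \cite{Ko}):

\begin{lemma}\label{lem:subG}
Let $Y_1,\dots,Y_n$ be i.i.d., and let $v\ge0$ satisfy $\Vert v(Y_1)\Vert_p\le\kappa\sqrt p$ for all $p\ge1$.

\noindent(i) If $d_1,\dots,d_n$ are $\er^m$-valued martingale differences for the filtration of $(Y_j)$, with $|d_j|\le v(Y_j)$, then $\Vert\sum_jd_j\Vert_p\le C_m\kappa\sqrt{pn}$.

\noindent(ii) If a measurable $\er^m$-valued function $f$ changes by at most $v(y_j)+v(y'_j)$ when its $j$-th argument $y_j$ is replaced by $y'_j$, then $\Vert f(Y_1,\dots,Y_n)-\EE f(Y_1,\dots,Y_n)\Vert_p\le C_m\kappa\sqrt{pn}$.
\end{lemma}

\begin{proof}
For a centered real variable $\zeta$, the bounds $\Vert\zeta\Vert_p\le\kappa\sqrt p$ for all $p\ge1$ and $\EE e^{\theta\zeta}\le e^{\kappa^2\theta^2}$ for all $\theta\in\er$ are equivalent, up to a universal factor in $\kappa$ (\cite[Proposition 2.5.2]{Ve}). For (i), apply this to each coordinate of $d_j$ given the past, multiply the bounds on the Laplace transforms, and return to moments. For (ii), apply (i) to the Doob martingale of $f$, whose increments are bounded by $v(Y_j)+\EE v(Y_1)$.
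\end{proof}

\noindent\textbf{Khas'minskii's lemma:}

\begin{lemma}\label{lem:Khas}
Let $\phi\ge0$ be progressive for a filtration $(\mathcal G_u)$, with $\EE[\int_u^t\phi_{u'}\,du'\,|\,\mathcal G_u]\le\omega$ for all $u\in[s,t]$. Then $\EE[(\int_s^t\phi_u\,du)^l\,|\,\mathcal G_s]\le l!\,\omega^l$ for every integer $l\ge1$.
\end{lemma}

\begin{proof}
Write the power as $l!$ times an integral over $s<u_1<\dots<u_l<t$, and condition successively at the times $u_{l-1},\dots,u_1,s$.
\end{proof}

\end{document}
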